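\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}

\newcommand{\co}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathcal{M}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\sloppy

\title[]{Complete interpolating sequences for totally positive generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the complete interpolating sequences for the space spanned by the shifts of any continuous, integrable, totally positive function along any two-sided separated sequence. For integer shifts of a strictly totally positive function the criterion is Avdonin's condition with a nonlinear mean. The arithmetic mean works only for Gaussians and for functions of hyperbolic secant type.
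\end{abstract}

\maketitle

\section{Main results}

For a function $g$ on $\R$ and strictly increasing tuples $X=(x_1,\dots,x_N)$, $Y=(y_1,\dots,y_N)$ put
$$
D(X,Y)=D_g(X,Y)=\det\big(g(x_i-y_j)\big)_{i,j=1}^N .
$$
By a {\it totally positive generator} we mean a nonzero continuous $g\in L^1(\R)$ for which all these determinants are nonnegative. If they are all positive, $g$ is {\it strictly} totally positive. Examples are $e^{-ax^2}$, $(\cosh x)^{-k}$, $e^{x-e^x}$, and the non-strict $e^{-|x|}$.

Let $\Gamma=\{\gamma_n\}_{n\in\Z}$ be increasing and separated, that is, $\inf_n(\gamma_{n+1}-\gamma_n)>0$. We study the space
$$
V^2_\Gamma(g)=\Big\{f(x)=\sum_{n\in\Z}c_ng(x-\gamma_n):\ (c_n)\in\ell^2(\Z)\Big\},\qquad \|f\|:=\|(c_n)\|_{\ell^2},
$$
and write $V^2(g)$ if $\Gamma=\Z$. As $\hat g$ has no real zeros, Ingham's inequality shows that this norm is equivalent to the $L^2$-norm. A set $\Lambda\subset\R$ is a {\it complete interpolating sequence} if $f\mapsto f|_\Lambda$ is an isomorphism onto $\ell^2(\Lambda)$.

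Following \cite{avd}, we say that $\Lambda$ satisfies the {\it Avdonin condition with center} $\delta_*$ if it is separated and has an increasing enumeration $\lambda_n=n+\delta_n$, $n\in\Z$, with $(\delta_n)\in\ell^\infty$ and
\begin{equation}\label{avd}
\sup_{n\in\Z}\Big|\frac1N\sum_{k=n+1}^{n+N}\delta_k-\delta_*\Big|<\frac12\qquad\text{for some }N\ge1 .
\end{equation}
Our starting point is the following result of Baranov, Belov, and Gr\"ochenig.

\begin{theorem}[\cite{bbg}]\label{old}
Let $\mathrm{Re}\,c>0$. The complete interpolating sequences for $V^2(e^{-cx^2})$ are exactly the sequences satisfying the Avdonin condition with center $0$.
\end{theorem}

The same paper asks for such descriptions for other generators. Baranov and Belov \cite{bb} showed that the Avdonin condition, with a suitable center, is also the criterion for the hyperbolic secant type functions $(e^{ax}+e^{-bx})^{-1}$. Both proofs pass to small Fock spaces; see also \cite{bm}.

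For a general totally positive generator there is a sharp sufficient condition. By a theorem of Vinogradov and Ulitskaya \cite{vu}, there is $x_0\in\R$ such that, for $x\in\R$ and $|w|=1$, the Zak transform satisfies
\begin{equation}\label{zak}
Z(x,w):=\sum_{k\in\Z}g(x-k)w^k=0\quad\Longleftrightarrow\quad x\in x_0+\Z,\ \ w=-1 .
\end{equation}
De Dios Pont, Gr\"ochenig, Liehr, Shafkulovska, and Taylor \cite{dglst} proved that $\{n+\delta_n\}$ is complete interpolating for $V^2(g)$ whenever the $\delta_n$ lie in a compact subset of $(x_0-1,x_0)$. Krishtal and Wu \cite{kw} showed that every $V^2_\Gamma(g)$ has a complete interpolating sequence. These results build on the theory of infinite totally positive matrices in \cite{dfp}.

We give a necessary and sufficient condition for all totally positive generators. It is closest in form to Theorem~\ref{old} when $g$ is strictly totally positive and $\Gamma=\Z$. For $1+\delta_1<\dots<N+\delta_N$ the function
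$$
\Delta(t)=\det\big(g(i+\delta_i-j-t)\big)_{i,j=1}^N
$$
is then strictly log-concave and tends to $0$ at $\pm\infty$. Define the {\it $g$-mean} $\mm=\mm_g(\delta_1,\dots,\delta_N)$ as the unique solution of
$$
\Delta(\mm-\tfrac12)=\Delta(\mm+\tfrac12).
$$
It increases in each $\delta_i$, and adding a constant to all $\delta_i$ adds the same constant to $\mm$. For $g(x)=e^{-ax^2}$ we have $\Delta(t)=\Delta(0)\exp(2at\sum\delta_i-aNt^2)$, so $\mm_g$ is the arithmetic mean.

\begin{theorem}\label{mean}
Let $g$ be a strictly totally positive generator. A set $\Lambda\subset\R$ is a complete interpolating sequence for $V^2(g)$ if and only if it is separated and has an increasing enumeration $\lambda_n=n+\delta_n$, $n\in\Z$, such that
\begin{enumerate}
\item[(a)] $(\delta_n)\in\ell^\infty$\textup;
\item[(b)] $\displaystyle\liminf_{N\to\infty}\ \sup_{n\in\Z}\big|\mm_g(\delta_{n+1},\dots,\delta_{n+N})\big|<\frac12$.
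\end{enumerate}
\end{theorem}

This is a special case of our main theorem, which needs neither strictness nor any regularity of $\Gamma$. In particular, the gaps of $\Gamma$ may be unbounded. The letters $I,J$ denote finite intervals of integers, and $\Lambda_I=(\lambda_i)_{i\in I}$.

\begin{theorem}\label{main}
Let $g$ be a totally positive generator and let $\Gamma=\{\gamma_n\}_{n\in\Z}$ be increasing and separated. A set $\Lambda\subset\R$ is a complete interpolating sequence for $V^2_\Gamma(g)$ if and only if it is separated and has an increasing enumeration $\{\lambda_n\}_{n\in\Z}$ such that
\begin{enumerate}
\item[(a)] $(\lambda_n-\gamma_n)\in\ell^\infty$\textup;
\item[(b)] for some $\varepsilon>0$ and infinitely many $N$,
\begin{equation}\label{crit}
D(\Lambda_I+t,\Gamma_I)>D(\Lambda_I+t,\Gamma_{I\pm1})\qquad\text{whenever }|I|=N,\ |t|\le\varepsilon .
\end{equation}
\end{enumerate}
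Moreover, a complete interpolating sequence satisfies \eqref{crit}, for some $\varepsilon$, for all large $N$. Conversely, it suffices to check \eqref{crit} for a single $N\ge N_0$, where $N_0$ depends only on $g$, $\varepsilon$, $\sup_n|\lambda_n-\gamma_n|$, and the separation constants.
\end{theorem}

We state two explicit consequences. The first extends the Kadets-type theorem of \cite{dglst} to a criterion on the closed interval.

\begin{corollary}\label{kad}
Let $g$ be a totally positive generator and let $\lambda_n=n+\delta_n$ be a separated sequence with $x_0-1\le\delta_n\le x_0$. It is complete interpolating for $V^2(g)$ if and only if \eqref{avd} holds with $\delta_*=x_0-\frac12$.
\end{corollary}

The second extends the theorem of \cite{bb}, for real parameters, to arbitrary shifts.

\begin{corollary}\label{sec}
Let $g(x)=(e^{ax}+e^{-bx})^{-1}$, $a,b>0$, and put $\xi_k=\frac{a\gamma_k+b\gamma_{k+1}}{a+b}$. Then condition \textup{(b)} of Theorem~\ref{main} may be replaced by the following one: for some $N\ge1$,
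$$
\sup_{n\in\Z}\sum_{k=n+1}^{n+N}(\lambda_k-\xi_k)<0<\inf_{n\in\Z}\sum_{k=n+1}^{n+N}(\lambda_k-\xi_{k-1}).
$$
\end{corollary}

One might now expect arithmetic means to describe the complete interpolating sequences for every $V^2(g)$. They fail, in both directions, for every totally positive generator outside the two known families.

\begin{theorem}\label{rigid}
For a totally positive generator $g$ the following are equivalent.
\begin{enumerate}
\item[(i)] For some $\delta_*$, every sequence satisfying the Avdonin condition with center $\delta_*$ is complete interpolating for $V^2(g)$.
\item[(ii)] For some $\delta_*$, every complete interpolating sequence for $V^2(g)$ satisfies the Avdonin condition with center $\delta_*$.
\item[(iii)] Up to a translation and a constant factor, $g(x)=e^{-ax^2}$ or $g(x)=(e^{ax}+e^{-bx})^{-1}$ with $a,b>0$.
\end{enumerate}
\end{theorem}

The main work is in the sufficiency part of Theorem~\ref{main}. A Minkowski-type inequality for minors shows that the determinants on the right of \eqref{crit} are in fact exponentially smaller than the one on the left. Invertibility then follows as in Baxter's theorem on orthogonal polynomials \cite{bax}. Necessity comes from a theorem of de Boor, Jia, and Pinkus \cite{djp}.

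\section{Estimates for translation determinants}

Let $g$ be a totally positive generator. We may assume that $\int g=1$. By Schoenberg's theorem \cite{sch}, $g$ decays exponentially and, in a strip around the imaginary axis,
\begin{equation}\label{psi}
\int_\R g(x)e^{-sx}dx=\frac1{\Psi(s)},\qquad \Psi(s)=e^{-\mu s^2+b_0s}\prod_{\nu\ge1}(1+a_\nu s)e^{-a_\nu s}.
\end{equation}
Here $\mu\ge0$, $b_0\in\R$, $a_\nu\in\R\setminus\{0\}$, $\sum a_\nu^2<\infty$, and the product may be finite or empty. Since $g$ is continuous, either $\mu>0$ or there are at least two factors.

If $\mu=0$ and $\sum|a_\nu|<\infty$, we translate $g$ so that $\Psi(s)=\prod(1+a_\nu s)$, and let $m_+,m_-\le\infty$ be the numbers of positive and negative $a_\nu$. In all other cases put $m_+=m_-=\infty$. The theorem of Schoenberg and Whitney \cite{sw} states that $D(X,Y)>0$ if and only if
\begin{equation}\label{sw}
y_{i-m_-}<x_i<y_{i+m_+},\qquad 1\le i\le N,
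\end{equation}
where inequalities with an index outside $[1,N]$ are omitted. For disjoint $X$ and $Y$ this means that the {\it counting difference} $u\mapsto\mathrm{card}\{j:y_j\le u\}-\mathrm{card}\{i:x_i\le u\}$ takes values in $[-m_-,m_+]$.

We use the following standard facts \cite{kar,pin}. A strictly totally positive matrix has positive eigenvalues. The determinant of a totally positive matrix is at most the product of the determinants of its diagonal blocks (the Hadamard--Fischer inequality); in particular $D(X,Y)\le\prod g(x_i-y_i)\le\|g\|_\infty^N$. Finally,
\begin{equation}\label{comp}
D_{g_1*g_2}(X,Y)=\int_{z_1<\dots<z_N}D_{g_1}(X,Z)D_{g_2}(Z,Y)\,dZ .
\end{equation}
Empty determinants equal $1$, and inequalities between tuples are coordinatewise.

Write $X^0\prec_kX^1$ if the two tuples differ in exactly $k\ge1$ coordinates and $x^0_i<x^1_i<x^0_{i+1}$ at each of them, where $x^0_{N+1}=\infty$.

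\begin{lemma}\label{mink}
Let $X^0\prec_kX^1$ and $Y^0\prec_kY^1$. Put $D_{pq}=D(X^p,Y^q)$, $D_\cup=D(X^0\cup X^1,Y^0\cup Y^1)$, and $D_\cap=D(X^0\cap X^1,Y^0\cap Y^1)$. Then
$$
(D_{00}D_{11})^{1/k}\ge(D_{01}D_{10})^{1/k}+(D_\cup D_\cap)^{1/k}.
$$
\end{lemma}

\begin{proof}
Convolving with a narrow Gaussian and passing to the limit, we may assume that $g$ is strictly totally positive.

First let $W$ be any strictly totally positive matrix of order $2k$ and let $V=W^{-1}$. The subscripts $o$ and $e$ select odd and even rows or columns. By Jacobi's formula for minors of the inverse, the matrix $((-1)^{i+j}V_{ij})$ is strictly totally positive, and
$$
\det V_{oo}=\frac{\det W_{ee}}{\det W},\qquad \det(-V_{oe})=\frac{\det W_{oe}}{\det W}.
$$
From $VW=\mathrm{Id}$ we get $V_{oo}W_{oo}=\mathrm{Id}+Q$ with $Q=(-V_{oe})W_{eo}$. This matrix is strictly totally positive, so its eigenvalues $q_i$ are positive, and $\prod(1+q_i)^{1/k}\ge1+\prod q_i^{1/k}$. In other words,
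\begin{equation}\label{w}
(\det W_{oo}\det W_{ee})^{1/k}\ge(\det W)^{1/k}+(\det W_{oe}\det W_{eo})^{1/k}.
\end{equation}

The matrix of $D_\cup$ has $k$ pairs of adjacent rows $x_i^0<x_i^1$, and likewise $k$ pairs of adjacent columns. For $r$ among these $2k$ rows and $s$ among these $2k$ columns, let $W_{rs}$ be the minor obtained by deleting row $r$ and column $s$, divided by $D_\cup$. By Jacobi's formula $W$ is strictly totally positive, and the determinants of $W_{oo},W_{ee},W_{oe},W_{eo},W$ are $D_{11},D_{00},D_{10},D_{01},D_\cap$, each divided by $D_\cup$. Now apply \eqref{w}.
\end{proof}

The case $k=1$ yields the known inequality (cf.\ \cite{ska})
\begin{equation}\label{mono}
D(X,Y')D(X',Y)\le D(X,Y)D(X',Y'),\qquad X\le X',\ Y\le Y'.
\end{equation}
Indeed, for strictly totally positive $g$, pass from $X$ to $X'$ and from $Y$ to $Y'$ one coordinate at a time, starting from the last, and multiply the resulting inequalities. In this case \eqref{mono} is strict if $X\ne X'$ and $Y\ne Y'$. The general case follows by approximation. Taking translates in \eqref{mono}, we see that $t\mapsto D(X+t,Y)$ is log-concave on the interval where it is positive. This also justifies the properties of $\Delta$ and $\mm_g$ stated in Section 1.

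For $0<\eta<1$, call a pair $(X,Y)$ of $N$-tuples {\it $\eta$-regular} if the gaps in $X$ and in $Y$ are at least $\eta$, and, with the convention of \eqref{sw},
$$
|x_i-y_i|\le1/\eta,\qquad y_{i-m_-}+\eta\le x_i\le y_{i+m_+}-\eta .
$$
In the rest of this section all constants depend only on $g$ and $\eta$.

\begin{lemma}\label{low}
There is $c>0$ such that $D(X,Y)\ge c^N$ for all $\eta$-regular pairs.
\end{lemma}

\begin{proof}
{\bf Case 1:} $\mu=0$ and the product in \eqref{psi} is finite. Here we also allow a single factor. Then $g$ is the convolution of the functions $e_{a_\nu}$, where $e_a(x)=|a|^{-1}e^{-x/a}$ for $x/a>0$ and $e_a(x)=0$ otherwise. If $a>0$ and $z_1<z_1'<z_2<\dots<z'_N$, the matrix of $D_{e_a}(Z',Z)$ is triangular with determinant $\prod e_a(z_i'-z_i)$. The same holds for $a<0$ with the opposite interlacing.

Write $m=m_+$, $n=m_-$, $\tau=\eta/(m+n+2)$, and
$$
\tilde x_i=x_i-\tau(2i+m-n),\qquad \tilde y_i=y_i-2\tau i,
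$$
with $\tilde x_i=\tilde y_i=-\infty$ for $i<1$. These sequences are nondecreasing, $\tilde x_{i-m}\le\tilde y_i$, and $\tilde y_{i-n}\le\tilde x_i$. For $(k,l)=(0,0),\dots,(m,0),(m,1),\dots,(m,n)$ put
$$
z_i^{k,l}=\max(\tilde y_{i-l},\tilde x_{i-m+k})+\tau(2i+k-l).
$$
This chain of tuples leads from $Y$ to $X$, and
$$
z_i^{k,0}+\tau\le z_i^{k+1,0}\le z_{i+1}^{k,0}-\tau,\qquad z_{i-1}^{m,l}+\tau\le z_i^{m,l+1}\le z_i^{m,l}-\tau .
$$
The steps are bounded, since the maximum lies between $\tilde x_i$ and $\tilde y_i$. Iterate \eqref{comp}, and restrict each intermediate variable to the $\tau/3$-neighborhood of its value in the chain. This gives the bound.

{\bf Case 2:} $\mu=0$ and the product is infinite. Write $g=(g_L*u_L)(\cdot-b_L)$, where $g_L=e_{a_1}*\dots*e_{a_L}$, $b_L=b_0-\sum_{\nu\le L}a_\nu$, and $u_L$ is a totally positive density with mean $0$ and variance $\sum_{\nu>L}a_\nu^2$. Let $Q=\prod[y_i-\eta/4,y_i+\eta/4]$. For large $L$ the mass of $u_L$ on $[-\eta/4,\eta/4]$ is at least $3/4$. By diagonal dominance,
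$$
\int_QD_{u_L}(Z,Y)\,dZ=\det\Big(\int_{|z-y_i|\le\eta/4}u_L(z-y_j)\,dz\Big)\ge2^{-N}.
$$
By \eqref{comp} and Case 1, it remains to find a large $L$ and $\eta'>0$ such that all pairs $(X,Z+b_L)$, $Z\in Q$, are $\eta'$-regular for $g_L$. Only the margins in \eqref{sw} need checking, and by symmetry we treat the upper one. Let $m(L)$ be the number of positive $a_\nu$ with $\nu\le L$. If $m_+<\infty$, then $m(L)=m_+$ eventually and $b_L\to0$, so the margin is at least $\eta/2$ for large $L$. If $m_+=\infty$, we use
$$
z_{i+m(L)}+b_L-x_i\ge m(L)\eta+b_L-2/\eta .
$$
The right side tends to infinity. This is clear when $\sum|a_\nu|<\infty$. When $\sum|a_\nu|=\infty$, it follows from $a_\nu\to0$ and
$$
m(L)\eta+b_L=b_0+\sum_{\nu\le L,\ a_\nu>0}(\eta-a_\nu)+\sum_{\nu\le L,\ a_\nu<0}|a_\nu| .
$$

{\bf Case 3:} $\mu>0$. If $g$ is a translated Gaussian, then $D(X,Y)/\prod g(x_i-y_i)$ is the probability that $N$ independent Brownian bridges from $y_i$ to $x_i$ do not meet \cite{km}. They do not meet if each stays within $\eta/3$ of its chord, so this probability is at least $c^N$. Otherwise $g=h*u$, where $h$ is a translated Gaussian and $u$ is as in Case 1 or 2. Suppose, say, that some $a_\nu$ is positive. For $z_i\in[y_i+\eta/4,y_i+\eta/2]$ the pair $(Z,Y)$ is $\eta/4$-regular for $u$, and $(X,Z)$ is $\eta/4$-regular for $h$. Apply \eqref{comp} once more.
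\end{proof}

Combining the two lemmas, we gain an exponential factor in \eqref{mono}.

\begin{lemma}\label{gain}
There are $C>0$ and $\theta\in(0,1)$ with the following property. Let $(X,Y)$ be $\eta$-regular with $y_N-y_1\le N/\eta$, and let $Y^+=(y_2,\dots,y_{N+1})$ with $y_{N+1}>y_N$. Let $X'\ge X$, with $x_i'\ge x_i+\eta$ for at least $\eta N$ indices $i$. Then
$$
D(X,Y^+)D(X',Y)\le C\theta^N D(X,Y)D(X',Y^+).
$$
\end{lemma}

\begin{proof}
By \eqref{mono} we may assume that $N$ is large. Put $\tau=\eta/16$ and $K=\lceil\eta^{-2}\rceil+1$. For each $i$ with $x_i'\ge x_i+\eta$ and $K<i\le N-K$, choose an interval $(u_i,u_i+4\tau)\subset(x_i,x_i+\eta/2)$ free of points of $Y$. It lies in a gap $(y_{j(i)},y_{j(i)+1})$ with $i-K\le j(i)<i+K$. Each gap occurs for at most $2K$ indices, so its length exceeds $4K/\eta^2$ for at most $\eta N/2$ indices. Among the remaining indices choose a set $P$ with mutual distances greater than $2K$ and with $k:=\mathrm{card}\,P\ge c_1N$.

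Form $X^0$, $X^1$, and $Y^1$ by making, for all $i\in P$, the respective replacements
$$
x_i\mapsto u_i+\tau,\qquad x_i\mapsto u_i+3\tau,\qquad y_{j(i)}\mapsto u_i+2\tau,
$$
and put $Y^0=Y$. Then $X\le X^0\prec_kX^1\le X'$ and $Y^0\prec_kY^1\le Y^+$.

We claim that the pairs defining $D_\cup$ and $D_\cap$ are $\eta'$-regular, with $\eta'$ depending only on $\eta$. Their gaps are at least $\tau$. They arise from $(X^0,Y)$ by adding, or removing, one point of each tuple in the block of indices between $i$ and $j(i)$, $i\in P$. These blocks are disjoint, and the points in each block lie within a bounded distance of $x_i$. So the distances between corresponding points remain bounded.

To check the margins, shift the first tuples by $t$, where $|t|<\tau$ and $X^0+t$ does not meet $Y$. The counting difference of $(X^0+t,Y)$ has values in $[-m_-,m_+]$, and
$$
y_{j(i)}<u_i+\tau+t<u_i+2\tau<u_i+3\tau+t<y_{j(i)+1}.
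$$
Adding the third and fourth of these points raises the counting difference between them by one, back to its value just before the second point. Removing the first two lowers it by one on $[y_{j(i)},u_i+\tau+t)$, where it exceeded its value at $u_i+\tau+t$. In both cases the values stay in $[-m_-,m_+]$. Thus \eqref{sw} holds for all but finitely many $|t|<\tau$, and the claim follows.

By Lemma~\ref{low}, $D_\cup D_\cap\ge c^{2N}$. Since $D_{00}D_{11}\le\|g\|_\infty^{2N}$ and $k\ge c_1N$, Lemma~\ref{mink} gives $D_{00}D_{11}>0$ and
$$
\frac{D_{01}D_{10}}{D_{00}D_{11}}\le\Big(1-\big(c/\|g\|_\infty\big)^{2N/k}\Big)^k\le\theta^N .
$$
Also $D(X,Y)$ and $D_{10}$ are positive by \eqref{sw}. Using \eqref{mono} twice, we get
$$
\frac{D(X,Y^+)}{D(X,Y)}\le\frac{D(X^0,Y^+)}{D_{00}}\le\frac{D_{01}D(X^1,Y^+)}{D_{00}D_{11}}\le\theta^N\frac{D(X^1,Y^+)}{D(X^1,Y)} .
$$
It remains to apply \eqref{mono} to $X^1\le X'$.
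\end{proof}

\section{Proof of Theorem \ref{main}: Sufficiency}

Let $\Lambda$ be separated and satisfy (a). Assume \eqref{crit} for one value of $N$, larger than those of $m_\pm$ which are finite. We show that $A=(g(\lambda_i-\gamma_j))_{i,j\in\Z}$ is invertible on $\ell^2(\Z)$ if $N$ is large enough.

The left side of \eqref{crit} is positive for $t=\pm\varepsilon$. By \eqref{sw}, all pairs $(\Lambda_I,\Gamma_I)$, of any length, are therefore $\eta$-regular for some $\eta\le\varepsilon$ depending only on the data listed in the theorem. Put
$$
D_I=D(\Lambda_I,\Gamma_I),\qquad\alpha_I=\frac{D(\Lambda_I,\Gamma_{I+1})}{D_I},\qquad\beta_I=\frac{D(\Lambda_I,\Gamma_{I-1})}{D_I}.
$$
By Lemma~\ref{low},
\begin{equation}\label{two}
c^{|I|}\le D_I\le\|g\|_\infty^{|I|}.
\end{equation}
The constants in Claims 1 and 2 depend only on $g$ and $\eta$.
\medskip

{\it Claim 1. There are $C$ and $\theta<1$ such that $\alpha_I\beta_{I+1}\le C\theta^{|I|}$ for all $I$, and $\alpha_I,\beta_I\le C\theta^N$ for $|I|=N$.}
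Let $I=[p,q]$. Since $g(\lambda_i-\gamma_{i+1})\lesssim e^{-c_1(\gamma_{i+1}-\gamma_i)}$, Hadamard's inequality and \eqref{two} give
$$
\alpha_I\le C_1^{|I|}e^{-c_1(\gamma_{q+1}-\gamma_p)},\qquad\beta_{I+1}\le C_1^{|I|}.
$$
Hence there is $K$ such that $\alpha_I$ and $\alpha_I\beta_{I+1}$ are at most $2^{-|I|}$ if $\gamma_q-\gamma_p>K|I|$. For the other intervals apply Lemma~\ref{gain}, with $\min(\eta,1/K)$ in place of $\eta$, to $X=\Lambda_I$, $Y=\Gamma_I$, and $Y^+=\Gamma_{I+1}$. The choice $X'=\Lambda_{I+1}$ bounds $\alpha_I\beta_{I+1}$. The choice $X'=\Lambda_I+\varepsilon$, together with \eqref{crit}, bounds $\alpha_I$ for $|I|=N$. The reflection $x\mapsto-x$ gives the bound for $\beta_I$.
\medskip

{\it Claim 2. There is $c_0\in(0,1)$ such that $D_{I\cup J}\ge c_0D_ID_J$ whenever $\min J=\max I+1$.}
The Desnanot--Jacobi identity reads
$$
\frac{D_{[p,q]}D_{[p+1,q-1]}}{D_{[p,q-1]}D_{[p+1,q]}}=1-\alpha_{[p,q-1]}\beta_{[p+1,q]},\qquad p<q .
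$$
The product of the left sides over $p\in I$, $q\in J$ telescopes to $D_{I\cup J}/(D_ID_J)$. At most $l$ factors have $q-p=l$. Each of them is at least $(c/\|g\|_\infty)^{2l}$ by \eqref{two}, and at least $1-C\theta^l$ by Claim 1. So the product is bounded below.
\medskip

We now require $N$ to be so large that $C\theta^N<c_0/2$. This defines $N_0$. Claim 2 and the Hadamard--Fischer inequality give $\alpha_{I\cup J}\le c_0^{-1}\alpha_I\alpha_J$, and likewise for $\beta$. Splitting an interval into blocks of length $N$ and a shorter remainder, we find $C_2$ and $\rho<1$ with
\begin{equation}\label{decay}
\alpha_I,\ \beta_I\le C_2\rho^{|I|}\qquad\text{for all }I .
\end{equation}
The same two facts show that $D_{[p,q]}\asymp D_{[p,q-1]}\asymp D_{[p+1,q]}$. Consequently the analogous ratios of minors of the transpose $A^T$ also satisfy \eqref{decay}, with another constant.
\medskip

{\it Claim 3. The sections $A_I=(A_{ij})_{i,j\in I}$ have uniformly bounded inverses on $\ell^2(I)$.}
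We use a nonstationary Szeg\H{o} recursion, in the manner of \cite{bax}. Let $u^{p,q}$ and $v^{p,q}$ be the vectors supported on $[p,q]$ such that
$$
u^{p,q}_q=1,\quad Au^{p,q}=0\text{ on }[p,q-1];\qquad v^{p,q}_p=1,\quad Av^{p,q}=0\text{ on }[p+1,q].
$$
For $p<q$, Cramer's rule gives $|u^{p,q}_p|=\alpha_{[p,q-1]}$ and $|v^{p,q}_q|=\beta_{[p+1,q]}$. Moreover,
$$
u^{p,q}=u^{p+1,q}+u_p^{p,q}\,v^{p,q-1},\qquad v^{p,q}=v^{p,q-1}+v_q^{p,q}\,u^{p+1,q}.
$$
Indeed, in each identity the difference of the two sides is supported on $[p+1,q-1]$ and is annihilated by the invertible matrix $A_{[p+1,q-1]}$. Fix $1<r<1/\rho$ and put
$$
s_l=\sup_{q-p=l}\max\Big(\sum_j|u_j^{p,q}|r^{q-j},\ \sum_j|v_j^{p,q}|r^{j-p}\Big).
$$
Then $s_0=1$ and $s_l\le s_{l-1}(1+C_2\rho^lr^l)$, so $s_l$ is bounded. Hence the unit upper triangular matrices $U$ with columns $u^{p,q}$, where $p=\min I$ and $q\in I$, have norms bounded uniformly in $I$. So do the matrices $\tilde U$ built in the same way from $A^T$.

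The matrix $\Pi=\tilde U^TA_IU$ is both lower and upper triangular, with diagonal entries $D_{[p,q]}/D_{[p,q-1]}\asymp1$. Since $A_I^{-1}=U\Pi^{-1}\tilde U^T$, the claim follows.
\medskip

Applying Claim 3 to finitely supported vectors, we see that both $A$ and $A^T$ are bounded below. Thus $A$ is invertible. \qed

\section{Proof of Theorem \ref{main}: Necessity}\label{nec}

Assume that $A=(g(\lambda-\gamma))_{\lambda\in\Lambda,\gamma\in\Gamma}$ is an isomorphism of $\ell^2(\Gamma)$ onto $\ell^2(\Lambda)$, and let $B=A^{-1}$.
\medskip

{\bf Step 1.} The functions in $V^2_\Gamma(g)$ which equal $1$ at one point of $\Lambda$ and $0$ at the others have uniformly bounded coefficients. They are therefore uniformly equicontinuous, and $\Lambda$ is separated.

We use the familiar device of exponential conjugation. For small $s\in\co$ and $t\in\R$ put
$$
A^{s,t}=\big(e^{s(\lambda-\gamma)}g(\lambda+t-\gamma)\big)_{\lambda\in\Lambda,\gamma\in\Gamma}.
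$$
By Schur's test, $A^{s,t}$ is analytic in $s$, and the matrix of absolute values of $A^{s,t}-A$ tends to $0$ in norm as $(s,t)\to0$. For imaginary $s$ the inverse of $A^{s,0}$ has entries $e^{s(\gamma-\lambda)}B_{\gamma\lambda}$. By analyticity this holds for all small $s$, whence $|B_{\gamma\lambda}|\lesssim e^{-c|\gamma-\lambda|}$. In particular, $A$ is invertible on $\ell^\infty$. Since $\sum_\lambda B_{\gamma\lambda}A_{\lambda\gamma}=1$, every $\gamma$ lies within a bounded distance of $\Lambda$. So $\Lambda$ has an increasing enumeration by $\Z$.
\medskip

{\bf Step 2.} The theorem of de Boor, Jia, and Pinkus \cite{djp} says that a bi-infinite totally positive matrix $A$ which is invertible on $\ell^\infty(\Z)$ has a main diagonal. This means that, after a shift of the row index, all sections $A_I$ are invertible and $A_I^{-1}\to A^{-1}$ entrywise as $I\uparrow\Z$. We choose this enumeration of $\Lambda$.

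Write $B^I=A_I^{-1}$. If the interval $J$ is $I$ with one index $q$ added, then
$$
B^J_{ij}=B^I_{ij}+B^J_{iq}B^J_{qj}/B^J_{qq},\qquad i,j\in I .
$$
By total positivity both terms on the right are zero or have the sign $(-1)^{i+j}$. Thus $|B^I_{ij}|$ increases with $I$, and
\begin{equation}\label{dom}
|B^I_{ij}|\le|B_{ij}|,\qquad \sup_I\|A_I^{-1}\|_{\ell^2\to\ell^2}<\infty .
\end{equation}
For $I=\{n\}$ this gives $g(\lambda_n-\gamma_n)\gtrsim1$, which proves (a).
\medskip

{\bf Step 3.} By \eqref{dom} and Step 1, there is $\varepsilon>0$ such that the sections $A^{s,t}_J$ have uniformly bounded inverses for $|s|,|t|\le\varepsilon$. In particular $D(\Lambda_I+t,\Gamma_I)>0$. Taking $s=\pm\varepsilon$, we see that the two off-diagonal corner entries of $(A_J^{0,t})^{-1}$ are $O(\theta^{|J|})$ for some $\theta<1$. For $J=I\cup(I\pm1)$, Cramer's rule and the Hadamard--Fischer inequality give
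$$
D(\Lambda_I+t,\Gamma_{I\pm1})\lesssim\theta^{|I|}D(\Lambda_J+t,\Gamma_J)\le\theta^{|I|}\|g\|_\infty D(\Lambda_I+t,\Gamma_I).
$$
Hence \eqref{crit} holds for all large $N$. \qed

\section{Proof of Theorem \ref{mean} and of the corollaries}

\begin{proof}[Proof of Theorem \ref{mean}]
Let $\Delta$ and $\mm$ correspond to the block $(\delta_i)_{i\in I}$. Then $D(\Lambda_I+t,I+k)=\Delta(k-t)$. The ratio $\Delta(u+\frac12)/\Delta(u-\frac12)$ is strictly decreasing and equals $1$ at $u=\mm$. So the two inequalities in \eqref{crit} mean that $|\mm+t|<\frac12$. They hold for all $|t|\le\varepsilon$ exactly when $|\mm|<\frac12-\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kad}]
Suppose that \eqref{avd} fails. Then there are arbitrarily long blocks on which all $\delta_k$ are arbitrarily close to $x_0$, or all to $x_0-1$. So some integer translates of $\Lambda$ converge locally to $x_0+\Z$. A lower sampling bound would pass to the limit, and this contradicts $Z(x_0,-1)=0$.

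For the converse put $d_N(t)=\det(g(t+i-j))_{i,j=1}^N$. By \eqref{zak}, $t+\Z$ is complete interpolating for $t\in(x_0-1,x_0)$. Theorem~\ref{main} gives an integer $k$ such that $d_N(t'+k)>d_N(t'+k\pm1)$ for $t'$ near $t$ and all large $N$. By log-concavity $k$ is unique, hence independent of $t$. Adding an integer to $x_0$ and renumbering $\Lambda$, we may assume that
\begin{equation}\label{lat}
d_N(t)>d_N(t\pm1),\qquad x_0-1<t<x_0,\quad N\ge N(t).
\end{equation}

By \eqref{sw}, $x_0\le m_+$. Suppose that $x_0=m_+$, and fix $N>m_+$. Since $m_+-1>-m_-$, Lemma~\ref{low} and \eqref{lat} give
$$
d_N(t)^l\ge d_{lN}(t)>d_{lN}(t-1)\ge c^{lN}
$$
for $t<x_0$ near $x_0$ and large $l$, with $c$ independent of $t$. This contradicts $d_N(m_+)=0$. Arguing likewise at the other end, we get $[x_0-1,x_0]\subset(-m_-,m_+)$.

By Lemma~\ref{low}, the concave functions $N^{-1}\log d_N$ are uniformly bounded on a neighborhood of $[x_0-1,x_0]$, hence uniformly Lipschitz on a smaller one. By \eqref{avd}, there is $\eta>0$ such that every long block $I$ has at least $\eta|I|$ indices with $\delta_i\le x_0-\eta$. We may assume that the pairs $(\Lambda_I+t,I)$ are $\eta$-regular for all small $|t|$. Apply Lemma~\ref{gain} with $X=\Lambda_I+\varepsilon$ and $X'=I+x_0+\varepsilon$, where $|I|=N$:
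$$
\frac{D(\Lambda_I+\varepsilon,I+1)}{D(\Lambda_I+\varepsilon,I)}\le C\theta^N\frac{d_N(x_0+\varepsilon-1)}{d_N(x_0+\varepsilon)}\le C\theta^Ne^{C\varepsilon N}\frac{d_N(x_0-\varepsilon-1)}{d_N(x_0-\varepsilon)}.
$$
The constants do not depend on $\varepsilon$. By \eqref{lat}, the right side is less than $1$ for a small fixed $\varepsilon$ and all large $N$. By \eqref{mono}, this proves \eqref{crit} with the plus sign for all $|t|\le\varepsilon$. The other sign is symmetric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sec}]
Put $\kappa=a+b$, $p_i=e^{\kappa(\lambda_i+t)}$, and $q_j=e^{\kappa\gamma_j}$. We have $g(x-y)=e^{bx+ay}/(e^{\kappa x}+e^{\kappa y})$. For $I=[1,N]$, Cauchy's determinant formula gives
\begin{align*}
\frac{D(\Lambda_I+t,\Gamma_{I+1})}{D(\Lambda_I+t,\Gamma_I)}&=e^{a(\gamma_{N+1}-\gamma_1)}\prod_{j=2}^N\frac{q_{N+1}-q_j}{q_j-q_1}\prod_{i=1}^N\frac{p_i+q_1}{p_i+q_{N+1}}\\
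&\asymp e^{a(\gamma_{N+1}-\gamma_1)}\prod_{i=1}^N\frac{p_i}{q_{i+1}}=\exp\Big(\kappa\sum_{i\in I}(\lambda_i+t-\xi_i)\Big).
\end{align*}
By separation and (a), this estimate is uniform over all $I$ and $|t|\le1$. In the same way, the ratio with $\Gamma_{I-1}$ is comparable to $\exp(-\kappa\sum_{i\in I}(\lambda_i+t-\xi_{i-1}))$. Thus (b) implies the stated condition for a large $N$. Conversely, the stated condition for one $N$ implies \eqref{crit}, with a small $\varepsilon$, for all large multiples of $N$.
\end{proof}

\section{Proof of Theorem \ref{rigid} and remarks}

That (iii) implies (i) and (ii) is known \cite{bbg,bb}. It also follows from Theorem~\ref{mean} and Corollary~\ref{sec}.

Assume (i) or (ii), and translate $g$ so that $x_0=0$. By \eqref{zak}, $t+\Z$ is complete interpolating exactly when $t\notin\Z$. In either case this forces $\delta_*\in\frac12+\Z$.
\medskip

{\bf Step 1.} {\it Let $\lambda_n=n+\delta_n$ be strictly increasing, where $(\delta_n)$ is periodic with integer mean. Then $\Lambda$ is not complete interpolating.}

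The translate $\Lambda+t$ satisfies the Avdonin condition exactly when $t\notin\Z$. Under (ii) there is nothing more to prove. Assume (i), and let $N$ be an even period. Let $d(t)$ be the determinant of the map which sends a real $N$-periodic sequence $(c_k)$ to the values of $\sum c_kg(\cdot-k)$ at $\lambda_1+t,\dots,\lambda_N+t$. A cycle of even length is an odd permutation, so $d(t+1)=-d(t)$. Hence $d(t)=0$ for some $t$. The matrix of $\Lambda+t$ is then not invertible on $\ell^\infty$, so $\Lambda+t$ is not complete interpolating by Step 1 of Section~\ref{nec}. By (i), $t$ is an integer, and the assertion follows.
\medskip

{\bf Step 2.} {\it Two Lagrange functions for the lattice $\Z$.}

Put $\sigma(w)=Z(0,w)$. Choose $\varepsilon>0$ so small that, on the annulus $e^{-\varepsilon}\le|w|\le e^{\varepsilon}$, the Zak transform is analytic in $w$, the functions $Z(\pm\frac12,\cdot)$ have no zeros, and $\sigma$ vanishes only at $-1$. We also require that $g_\pm(x)=e^{\mp\varepsilon x}g(x)$ be integrable, so that they are totally positive generators.

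The zero of $\sigma$ is simple. Indeed, $Z(x+1,w)=wZ(x,w)$, so $Z(-\frac12,\cdot)$ and $Z(\frac12,\cdot)$ have winding numbers $k$ and $k+1$ on both boundary circles. By \eqref{zak} for $g_\pm$, on each of these circles $Z(x,\cdot)$ has a zero for only one $x\in(-\frac12,\frac12)$. So the winding number of $\sigma$ is $k$ or $k+1$ on each circle, and the multiplicity is $1$.

Define the real continuous functions
$$
L_\pm(x)=\frac1{2\pi i}\int_{|w|=e^{\pm\varepsilon}}\frac{Z(x,w)}{\sigma(w)}\frac{dw}w .
$$
They equal $1$ at $0$, vanish on $\Z\setminus\{0\}$, and satisfy
\begin{equation}\label{L}
|L_\pm(x)|\lesssim e^{\pm\varepsilon x},\qquad L_+(x)-L_-(x)=S(x):=-Z(x,-1)/\sigma'(-1).
\end{equation}
The function $S$ is $2$-periodic and vanishes exactly on $\Z$.

We also have $L_+L_-\ge0$. To see this, note that $\Z$ is complete interpolating for $V^2(g_\pm)$, with Lagrange function $e^{\mp\varepsilon x}L_\pm(x)$ at the node $0$. By \eqref{dom}, this function is the pointwise limit of the Lagrange functions of the finite sections. By Cramer's rule and total positivity, their values at $x\notin\Z$ are eventually zero or of sign $(-1)^l$, where $l$ is the number of integers strictly between $0$ and $x$.
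\medskip

{\bf Step 3.} {\it If $t_1+t_2+t_3=0$, then}
\begin{equation}\label{fe}
|L_+(t_1)L_+(t_2)L_+(t_3)|=|L_-(t_1)L_-(t_2)L_-(t_3)| .
\end{equation}

By continuity we may assume that $t_j\notin\Z$. Extend $(t_j)$ with period $3$, and for a large even $M$ put
$$
\Lambda_M=(\Z\setminus M\Z)\cup\{jM+t_j:\ j\in\Z\}.
$$
This set has period $3M$ and $3M$ points per period, and their sum modulo $3M$ is the same as for $\Z$. So Step 1 applies, and $\Lambda_M$ is not complete interpolating.

The elements of $V^2(g)$ are the functions $f(x)=\frac1{2\pi i}\int_{|w|=1}\varphi(w)Z(x,w)\frac{dw}w$ with $\varphi\in L^2$. The value $f(k)$ is the Fourier coefficient of $\varphi\sigma$ with index $-k$. Since the only zero of $\sigma$ is the simple zero $-1$, the restrictions $f|_\Z$ are exactly the sequences $(h_k+h_{k+1})$ with $h\in\ell^2$. Solving for $h$ block by block, we see that restriction to $\Z\setminus M\Z$ maps $V^2(g)$ onto $\ell^2(\Z\setminus M\Z)$.

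The kernel of this restriction consists of those $f$ for which $\varphi\sigma$ is a function of $w^M$. As $\varphi\in L^2$ near $w=-1$, this means that $\varphi\sigma=(1-w^M)v(w^M)$ with $v\in L^2$. Equivalently, $f=\sum_j v_jH(\cdot-jM)$ with $(v_j)\in\ell^2$, where
$$
H(x)=L_-(x)-L_-(x+M)=L_+(x)-L_+(x+M).
$$
It follows that the matrix $T_M=\big(H(t_i+(i-j)M)\big)_{i,j\in\Z}$ is not invertible on $\ell^2$.

Use the first formula for $H$ when $j\le i$, and the second when $j>i$. By \eqref{L}, as $M\to\infty$ the operators $T_M$ converge in norm to
$$
(Tv)_i=L_-(t_i)v_i-L_+(t_i)v_{i+1}.
$$
So $T$ is not invertible either. Its $3\times3$ symbol has determinant $\prod_{j=1}^3L_-(t_j)-z\prod_{j=1}^3L_+(t_j)$, which must vanish for some $|z|=1$. This proves \eqref{fe}.
\medskip

{\bf Step 4.} {\it There is $\kappa>0$ such that $L_+(x)=e^{\kappa x}L_-(x)$ on $\R$.}

Near $0$ the continuous function $\log(L_+/L_-)$ satisfies Cauchy's equation by \eqref{fe}, so the identity holds there with some real $\kappa$. Suppose that it holds on $(-R,R)$. By \eqref{L}, $L_-$ has no zeros in $(-R,R)\setminus\Z$. Every $t_1\in(-2R,2R)$ equals $-t_2-t_3$ with $t_2,t_3$ in this set. Hence \eqref{fe} and $L_+L_-\ge0$ give the identity on $(-2R,2R)$, and so on $\R$. Now $(e^{\kappa x}-1)L_-(x)=S(x)$ is periodic and nonzero, while $L_-(x)\to0$ as $x\to+\infty$. Therefore $\kappa>0$, and
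$$
|L_-(x)|\lesssim\min(1,e^{-\kappa x}).
$$

{\bf Step 5.} {\it Identification of $g$.}

The Laplace transforms $G_\pm(s)=\int L_\pm(x)e^{-sx}dx$ are analytic for $0<\pm\mathrm{Re}\,s<\kappa$, and $G_+(s)=G_-(s-\kappa)$. The numbers $L_\pm(x-k)$ are the Laurent coefficients of $Z(x,\cdot)/\sigma$ on the two sides of the unit circle. So, for small $\pm\mathrm{Re}\,s>0$,
$$
G_\pm(s)=\int_0^1\frac{Z(x,e^s)}{\sigma(e^s)}e^{-sx}dx=\frac1{\Psi(s)\sigma(e^s)} .
$$
Thus $G_+$ and $G_-$ extend to a single $\kappa$-periodic meromorphic function $G$ on $\co$. Its poles are simple and form the set $\kappa\Z+\pi i(2\Z+1)$.

The function $F=\Psi G$ equals $1/\sigma(e^s)$ near the imaginary axis, so it is $2\pi i$-periodic. The same is then true of $\Psi(s+\kappa)/\Psi(s)=F(s+\kappa)/F(s)$. The zeros and poles of this quotient are real, and hence there are none. So the zeros of $\Psi$, with multiplicities, form a $\kappa$-periodic set. Let $s_1,\dots,s_r\in(0,\kappa)$ be the zeros in one period. By \eqref{psi},
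$$
\Psi(s)=Ce^{-\mu s^2+b's}\prod_{j=1}^r\sin\frac{\pi(s_j-s)}\kappa .
$$
Consequently $F'/F$ changes by $-2\mu\kappa$ under $s\mapsto s+\kappa$.

Apply the argument principle to $F$ on a rectangle with sides $\kappa$ and $2\pi i$ which crosses the real axis and has no zeros or poles on its boundary. It contains one pole, and therefore $1-2\mu\kappa$ zeros. It contains at least $r$ zeros, so
$$
r+2\mu\kappa\le1 .
$$
If $r=0$, then $g$ is a translated Gaussian. Otherwise $r=1$ and $\mu=0$. The Laplace transform of $(e^{ax}+e^{-bx})^{-1}$, with $b=s_1$ and $a=\kappa-s_1$, is $\frac\pi\kappa\big/\sin\frac{\pi(s_1-s)}\kappa$. So $g$ is a multiple of a translate of this function. \qed

\subsection*{Further remarks.}

1. Let $V^p_\Gamma(g)$, $1\le p\le\infty$, be the space with coefficients in $\ell^p$. Step 1 of Section~\ref{nec} works for every $p$ and produces an inverse matrix with exponential decay. Hence the complete interpolating sequences do not depend on $p$, and Theorem~\ref{main} describes them for all these spaces.
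\medskip

2. Suppose that $g$ is not as in (iii) and that $\hat g$ decays exponentially, as for $g=\cosh^{-2}$. Then $L_\pm$ are real analytic, so \eqref{fe} must fail for some arbitrarily small $t_j\ne0$. For large $M$ the set $\Lambda_M$ is then complete interpolating and violates the Avdonin condition. Step 1 above gives a translate $\Lambda_M+t$ with the opposite two properties, and Corollary~\ref{kad} forces $\mathrm{dist}(t,\Z)\le\max|t_j|$. Thus both kinds of counterexamples occur arbitrarily close to the lattice $x_0+\Z$.
\medskip

3. Our arguments depend on total positivity. They do not cover the non-real parameters allowed in \cite{bbg} and \cite{bb}.

\end{document}
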